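\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{-3ex
plus -1ex minus -0.2ex}{-2mm}{\normalfont\bfseries}}
\makeatother
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\codim}{codim}
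\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}

\title{McKay correspondence for symplectic singularities\\ and their
partial resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Take a complex vector space $V$ and a finite subgroup $G\subset SL(V)$.
When $\dim V=2$, the correspondence discovered by J.~McKay \cite{McK}, in
the form given to it by Y.~Ito and M.~Reid \cite{IR}, matches the
non-trivial conjugacy classes of $G$ with the exceptional curves in the
minimal resolution of $V/G$. The construction of Ito and Reid makes sense
in every dimension. An element $g\in G$ defines a monomial valuation $v_g$
of the function field of $V/G$, and this valuation has a center
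$Z_g\subset Y$ on every variety $Y$ which is proper and birational over
$V/G$. Following a proposal of Reid \cite{R}, D.~Kaledin stated the
following.

\begin{conjecture}[\cite{K1}]\label{conj}
Let $Y\to V/G$ be a smooth proper crepant resolution. Then
$\codim Z_g=\age(g)$ for every $g$. The classes of the $Z_g$, one for each
conjugacy class, form a basis of the rational Borel--Moore homology of $Y$.
\end{conjecture}

The main theorem of \cite{K1} says that this is true for $G\subset Sp(V)$.
In that case the cohomology ring of $Y$ was later computed in \cite{GK},
and its derived category in \cite{BK}.

All these results need a smooth $Y$, and a smooth $Y$ rarely exists. The
group must be generated by symplectic reflections \cite{V}, and this is far
from sufficient (see \cite{BST}). What always exists is a $\Q$-factorial
terminalization \cite{BCHM}. Its singularities need not be quotient
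singularities, even for the dihedral groups acting on $\C^4$
\cite{BBFJLS}. So there are two questions.
\begin{enumerate}
\item What becomes of Kaledin's theorem when $Y$ is singular?
\item What becomes of it when $V/G$ is replaced by an arbitrary symplectic
variety, so that there is no group at all?
\end{enumerate}

We answer both. By a {\em crepant model} of $X$ we mean a proper birational
crepant map $Y\to X$ from a normal variety. It need not be projective, and
$Y$ need not be $\Q$-factorial or terminal. Here is the answer to the first
question.

\begin{theorem}\label{A}
Let $G\subset Sp(V)$ be any finite subgroup, and let $Y$ be any crepant
model of $V/G$.
\begin{enumerate}
\item If $L_g$ is the symplectic leaf of $Y$ containing the generic point
of $Z_g$, then
$$
\codim Z_g=\age(g)+\tfrac12\codim L_g .
$$
In particular, $\codim Z_g=\age(g)$ if and only if
$Z_g\not\subset\Sing Y$.
\item The cycles $Z_g\not\subset\Sing Y$, one for each conjugacy class with
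this property, have canonical classes in the intersection cohomology
$IH^*(Y,\Q)$. These classes form a basis.
\item There is a finite map $IY\to Y$, depending only on the variety $Y$,
such that every $Z_g$ lifts canonically to a cycle $\wt Z_g\subset IY$. The
classes of the $\wt Z_g$, one for each conjugacy class of $G$, form a basis
of $IH^*(IY,\Q)$.
\end{enumerate}
\end{theorem}

For smooth $Y$ we have $IY=Y$, and this is Kaledin's theorem.

We call $IY$ the {\em inertia variety}. It is defined for every symplectic
variety $X$ in the sense of Beauville \cite{Be}. Its components $X_v$ are
numbered by the {\em sectors} of $X$, that is, by the valuations $v$ whose
log discrepancy $A(v)$ is half the codimension of their center. The sectors
of $V/G$ are exactly the valuations $v_g$, so sectors take the place of
conjugacy classes. The second question is answered by the following
theorem, which implies Theorem~\ref{A}.

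\begin{theorem}\label{B}
Let $X$ be any symplectic variety, and let $Y$ be any crepant model of $X$.
Then for every $k$ there is a canonical isomorphism of mixed Hodge
structures
$$
\bigoplus_{v}IH^{k-2A(v)}(X_v)(-A(v))\ \cong\
\bigoplus_{u}IH^{k-2A(u)}(Y_u)(-A(u)),
$$
where $v$ and $u$ run over the sectors of $X$ and of $Y$. It sends
$1\in IH^0(X_v)$ to the class of a canonical lift to $IY$ of the center of
$v$ on $Y$.
\end{theorem}

In fact we prove an isomorphism of Hodge modules on $X$
(Theorem~\ref{main}). The remaining hypothesis in Kaledin's theorem, the
symplectic form, cannot simply be dropped. We show that
Conjecture~\ref{conj} holds for every self-dual representation, and that it
fails for a subgroup of $SL_3(\C)$ of order $8$ for which all the $Z_g$
have the expected codimension.

\bigskip

Some information about singular crepant models was known before. Motivic
integration shows that $X$ and $Y$ have the same stringy invariants
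\cite{Ba,DL}, and hence the same orbifold Hodge numbers when both are
complete orbifolds \cite{Ya}. It does not produce cycles, and it does not
compute $IH^*(Y)$ for a general $Y$. A cohomological interpretation of
stringy Hodge numbers, by means of stacks, is given in \cite{HSU}. Crepant
models of symplectic varieties are known to be semismall
\cite[Proposition 3.5]{BGMM}, and the same paper computes Betti numbers of
low degree for terminalizations of compact quotients.

The plan of our proof is Kaledin's. Subsection~\ref{quot.sub} adapts his
arguments, which rest on the ramification theory used in \cite{IR}. The
description of a semismall direct image by components of fibers goes back
to Borho and MacPherson \cite{BM}. The new ingredients are the inertia
variety of an arbitrary symplectic variety and the classification of
coisotropic valuations in Proposition~\ref{class}.

\bigskip

\noindent The contents of the sections are as follows.
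\begin{itemize}
\item Section~1 collects the facts we use about valuations, forms and
vector fields.
\item Section~2 introduces sectors, classifies coisotropic valuations, and
finds the sectors of a quotient. It ends with the precise statement of the
main theorem.
\item Section~3 matches the sectors of $X$ with the maximal cycles in $IY$.
\item Section~4 contains the topology and completes the proofs.
\item Section~5 gives applications, discusses non-symplectic groups, and
states a question that we leave open.
\end{itemize}

\subsection*{Outline of the argument.}
We pass through four sets.
\begin{itemize}
\item[(A)] Conjugacy classes in $G$, in the case $X=V/G$.
\item[(B)] Sectors of $X$.
\item[(C)] Maximal cycles in $IY$.
\item[(D)] Summands of the direct image of the intersection complex of
$IY$.
\end{itemize}
The main step is from (B) to (C). Being a sector depends on the model. But
every valuation $v=\ord_F$ satisfies
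$$
2A(v)\geq \dim X-\rk(\omega|_F),
$$
and both sides are the same for all crepant models. We call $v$
{\em coisotropic} when equality holds. On any model $Y$, the coisotropic
valuations turn out to be in bijection with the coisotropic subvarieties of
a smooth open part of $IY$. Sectors of $X$ are coisotropic, so they give
subvarieties of $IY$, and these are exactly the maximal cycles. To pass to
(D), we show by a dimension count and a weight argument that the rest of
$IY$ contributes nothing to the Decomposition Theorem.

\section{Valuations and forms: background}

\subsection{Log discrepancies.}

We work over $\C$, and cohomology has rational coefficients. Varieties are
irreducible, except for the disjoint unions $IX$.

Let $X$ be a normal variety with $K_X$ Cartier. A {\em valuation} of $X$
will mean either the trivial valuation of $\C(X)$, or the valuation
$v=\ord_F$ given by a prime divisor $F$ on a smooth variety $X'$ with a
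birational morphism $X'\to X$. The {\em center} $c_X(v)$ is the closure of
the image of $F$, the residue field is $k_v=\C(F)$, and the {\em log
discrepancy} is
$$
A(v)=A_X(v)=1+\ord_F(K_{X'/X}).
$$
The trivial valuation has center $X$, residue field $\C(X)$ and $A=0$. For
rational $q>0$ we put $A(qv)=qA(v)$. A crepant model of $X$ has the same
valuations as $X$, with the same log discrepancies.

Let $M$ be smooth, let $C\subset M$ be a subvariety, and let
$x_1,\dots,x_k$ be regular parameters of $\OO_{M,C}$. Positive rational
weights for the $x_j$ define a {\em monomial valuation}, which is a
rational multiple of a valuation in our sense. The associated graded ring
of $\OO_{M,C}$ is $\C(C)[x_1,\dots,x_k]$, so the residue field is purely
transcendental over $\C(C)$. When all the weights are $1$ we get the
$C$-adic valuation $\ord_C$. By convention $\ord_M$ is trivial.

\begin{lemma}[{\cite[Proposition 5.1, Corollary 5.4]{JM}; compare
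\cite[Section 2]{K1}}]\label{mono}
Let $w$ be a positive rational multiple of a valuation of $M$ with center
$C$. Then $A_M(w)\geq\sum_j w(x_j)$, with equality if and only if $w$ is
monomial in the $x_j$. In particular, a valuation $v$ with center $C$
satisfies $A_M(v)\geq\codim C$, with equality if and only if $v=\ord_C$.
\end{lemma}

\subsection{Symplectic varieties.}

A {\em symplectic variety} is a normal variety $X$ of dimension $2n$ with a
symplectic form $\omega$ on its smooth locus which extends to a regular
form on a resolution. The form $\omega^n$ trivializes $K_X$, and the
singularities are canonical \cite{Be}. A crepant model of $X$ is again
symplectic. By normality, every local function $\varphi$ has a Hamiltonian
vector field $\xi_\varphi$, a derivation of $\OO_X$ with
$\iota_{\xi_\varphi}\omega=d\varphi$.

We use three general facts. A vector field is said to {\em preserve} a
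closed subset if it preserves its radical ideal.
\begin{itemize}
\item[(F1)] A form on the smooth locus of a klt variety can be pulled back
along every morphism of klt varieties, even one whose image lies in the
singular locus. This operation respects composition, and it is the usual
pull-back at smooth points that map to smooth points
\cite[Theorems 1.3 and 5.2]{Ke}.
\item[(F2)] A vector field which preserves an ideal preserves its zero set,
the irreducible components of this set, and its singular locus. Vector
fields lift to the normalization \cite{Se}.
\item[(F3)] Let $D$ be a reduced divisor on a normal variety. Vector fields
preserving $D$ lift to the functorial log resolution of the pair, which is
an isomorphism over the simple normal crossing locus
\cite[Section 4]{GKK}.
\end{itemize}

\subsection{Leaves.}

Put $X^{(0)}=X$, and let $X^{(i+1)}$ be the reduced singular locus of
$X^{(i)}$. The {\em leaves} of $X$ are the connected components of the sets
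$X^{(i)}\setminus X^{(i+1)}$. They are smooth, their number is finite, and
by (F2) all vector fields preserve their closures. By (F1), each leaf $L$
carries a $2$-form $\omega_L$, the pull-back of $\omega$.

\begin{lemma}\label{res}
There is a resolution $f:W\to X$, an isomorphism over the smooth locus,
with the following properties.
\begin{enumerate}
\item $f^{-1}(\Sing X)=\bigcup E_i$ is a simple normal crossing divisor.
\item For every non-open leaf $L$, the set $f^{-1}(\ol L)$ is a union of
some of the $E_i$.
\item Every vector field on an open subset of $X$ lifts to its preimage in
$W$, and the lift is tangent to all the $E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the product of the ideals of the closures of the non-open
leaves, and let $X'$ be the normalized blow-up of $J$. Every factor of $J$
becomes invertible on $X'$. A vector field preserves $J$, so it acts on the
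Rees algebra and lifts to the blow-up. By (F2) it lifts to $X'$ and
preserves the reduced preimage $D$ of $\Sing X$. Let $W$ be the functorial
log resolution of $(X',D)$. By (F3) the field lifts to $W$. It preserves
$J\OO_W$, and therefore each $E_i$.
\end{proof}

Fix such a resolution, and let $\omega_W$ be the extension of $\omega$ to
$W$. The first part of the next lemma is due to Kaledin \cite{K2}. We
include a proof, since we need it for the particular form $\omega_L$ given
by (F1).

\begin{lemma}\label{leaves}
\begin{enumerate}
\item For every leaf $L$, the form $\omega_L$ is non-degenerate, and
Hamiltonian vector fields span every tangent space of $L$.
\item A closed subset of $X$ preserved by all Hamiltonian vector fields is
a union of leaves.
\item Each $f(E_i)$ is the closure of a leaf $L_i$. Put
$E_i^\circ=E_i\cap f^{-1}(L_i)$. Then the maps $E_i^\circ\to L_i$ and
$E_i^\circ\cap E_j\to L_i$, $j\neq i$, are smooth and proper.
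\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may assume that $L$ is not open. Choose $E_i$ with
$f(E_i)=\ol L$, and let $p:E_i\cap f^{-1}(L)\to L$ be the projection. By
(F1), the restriction of $\omega_W$ to the source of $p$ is $p^*\omega_L$.
The lift $\wt\xi$ of $\xi_\varphi$ is tangent to $E_i$ and satisfies
$\iota_{\wt\xi}\,\omega_W=d(f^*\varphi)$. Restrict this equation to $E_i$.
Since $p$ is dominant, we get
$$
\iota_{\xi_\varphi}\omega_L=d(\varphi|_L).
$$
The right-hand sides span every cotangent space of $L$, and (i) follows.

A subset as in (ii) is invariant under the local flows of the
$\xi_\varphi$. By (i), its intersection with a leaf is both open and closed
in the leaf. This proves (ii).

The ideal of $f(E_i)$ consists of the functions whose pull-back vanishes on
$E_i$, so vector fields preserve it. By (ii), the irreducible set $f(E_i)$
is the closure of a leaf. The lifted Hamiltonian fields are tangent to the
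smooth varieties $E_i$ and $E_i\cap E_j$. By (i), both maps in (iii) have
surjective differential at every point.
\end{proof}

\section{Sectors}

\subsection{The basic inequality.}

Let $B\subset X$ be a closed subvariety, and let $L$ be the leaf containing
its generic point. Write $\codim_LB=\dim L-\dim B$. Let $\rk B$ be the rank
of $\omega_L$ on the tangent space of $B$ at a general point. By linear
algebra,
\begin{equation}\label{rank}
\dim L-2\codim_LB\ \leq\ \rk B\ \leq\ \dim B,
\end{equation}
and the first inequality is an equality if and only if $B$ is coisotropic
in $L$. For a valuation $v$ we put $\rk v=\rk c_X(v)$. If $v=\ord_F$, then
by (F1) this is the generic rank of the restriction of $\omega$ to $F$.

Write $A(E_i)$ for $A(\ord_{E_i})$. The following estimate contains
Namikawa's observation \cite{N} that $X$ is terminal when
$\codim\Sing X\geq4$.

\begin{lemma}\label{pf}
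For every $i$ we have $2A(E_i)\geq\codim L_i$.
\end{lemma}

\begin{proof}
At a general point of $E_i$, the restriction of $\omega_W$ to the tangent
hyperplane of $E_i$ has rank $\dim L_i$. So $\omega_W$ has rank at most
$\dim L_i+2$ there, and corank at least $\codim L_i-2$. Hence the
determinant of $\omega_W$ vanishes along $E_i$ to order at least
$\codim L_i-2$. The determinant is the square of the Pfaffian, and the
Pfaffian vanishes to the same order as $\omega_W^n$, which is $A(E_i)-1$.
\end{proof}

\begin{defn}
A valuation $v$ of $X$ is a {\em sector} if
$$
2A(v)=\codim c_X(v).
$$
For a sector $v$, let $X_v$ be the normalization of $c_X(v)$ in the
algebraic closure of $\C(c_X(v))$ inside $k_v$, and let $\nu_v:X_v\to X$ be
the natural finite map. The {\em inertia variety} of $X$ is
$IX=\coprod_vX_v$, where $v$ runs over the sectors.
\end{defn}

The definition does not involve $\omega$. The trivial valuation is a
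sector, with $X_v=X$. By Lemma~\ref{mono}, a smooth variety has no others.

\begin{defn}
A valuation $v$ of $X$ is {\em coisotropic} if $2A(v)=2n-\rk v$.
\end{defn}

\subsection{Classification of coisotropic valuations.}

\begin{prop}\label{class}
Let $X$ be a symplectic variety of dimension $2n$.
\begin{enumerate}
\item Every valuation satisfies
$$
2A(v)\ \geq\ 2n-\rk v\ \geq\ \codim c_X(v).
$$
Thus $v$ is a sector if and only if it is coisotropic and
$\rk v=\dim c_X(v)$.
\item There are finitely many sectors. The center of a sector $u$ is the
closure of a leaf $L$, and $X_u^\circ:=\nu_u^{-1}(L)$ is finite and \'etale
over $L$.
\item Coisotropic valuations $v$ are in bijection with pairs $(u,Z)$, where
$u$ is a sector and $Z\subset X_u^\circ$ is a closed coisotropic
subvariety. If $v$ corresponds to $(u,Z)$, then
$$
c_X(v)=\ol{\nu_u(Z)},\qquad A(v)=A(u)+\codim_{X_u}Z,
$$
and $\C(Z)$ is the algebraic closure of $\C(c_X(v))$ in $k_v$.
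\end{enumerate}
\end{prop}

\begin{proof}
Let $v$ have center $B$, whose generic point lies in the leaf $L$. We first
prove that
\begin{equation}\label{key}
A(v)\ \geq\ \tfrac12\codim L+\codim_LB,
\end{equation}
and we find all the cases of equality.

If $L$ is open, this is Lemma~\ref{mono}, and equality holds exactly for
$v=\ord_B$.

Suppose that $L$ is not open, and let $C=c_W(v)$. By
Lemma~\ref{res}~(ii), there is an $i$ with
$C\subset E_i\subset f^{-1}(\ol L)$. The set $f(E_i)$ is a union of leaves
and meets $L$, so $L_i=L$. The divisor $K_{W/X}=\sum_j(A(E_j)-1)E_j$ is
effective. Therefore
\begin{align*}
A_X(v)&=A_W(v)+v(K_{W/X})\ \geq\ \codim_WC+A(E_i)-1\\
&=A(E_i)+\codim_{E_i}C\ \geq\ \tfrac12\codim L+\codim_LB.
\end{align*}
The first inequality uses Lemma~\ref{mono}. The second uses Lemma~\ref{pf}
and the smoothness of $E_i^\circ\to L$. This proves \eqref{key}. Equality
forces three conditions:
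\begin{itemize}
\item $v=\ord_C$;
\item $u=\ord_{E_i}$ is a sector;
\item $C\cap E_i^\circ$ is a component of the preimage of $B\cap L$ in
$E_i^\circ$.
\end{itemize}
Conversely, assume these conditions. For $j\neq i$, the fibers of
$E_i^\circ\cap E_j\to L$ have smaller dimension than those of
$E_i^\circ\to L$, by Lemma~\ref{leaves}~(iii). So $C$ lies in no such
$E_j$. Hence $v(K_{W/X})=A(E_i)-1$, and \eqref{key} is an equality.

The Stein factorization of $E_i\to X$ is $E_i\to X_u\to X$. Since
$E_i^\circ\to L$ is smooth and proper, the map $X_u^\circ\to L$ is finite
and \'etale, and $q:E_i^\circ\to X_u^\circ$ is smooth and proper with
connected fibers. So the third condition says that
$C\cap E_i^\circ=q^{-1}(Z)$ for a closed subvariety $Z\subset X_u^\circ$.
The valuation $v$ determines $C$, and $C$ determines $i$ and $Z$.

We have obtained a bijection between the valuations for which \eqref{key}
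is an equality and the pairs $(u,Z)$, where $u$ is the trivial sector or a
sector of the form $\ord_{E_i}$, and $Z\subset X_u^\circ$ is any closed
subvariety. The formulas for $c_X(v)$ and $A(v)$ in (iii) hold by
construction. The field $k_v$ is purely transcendental over $\C(C)$, and
$\C(Z)$ is algebraically closed in $\C(C)$ and finite over $\C(B)$. This
gives the claim about fields.

By \eqref{rank}, twice the right-hand side of \eqref{key} is at least
$2n-\rk B$, with equality exactly when $B$ is coisotropic in $L$; and
$2n-\rk B\geq\codim B$. This proves (i).

If $v$ is a sector, then \eqref{key} reads
$$
\codim L+\codim_LB\ \geq\ \codim L+2\codim_LB .
$$
So $B=\ol L$ and \eqref{key} is an equality. Hence $v$ is trivial or is one
of the $\ord_{E_i}$. This proves (ii).

Finally, $v$ is coisotropic if and only if \eqref{key} is an equality and
$B$ is coisotropic in $L$. Since $X_u^\circ\to L$ is \'etale, this proves
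(iii).
\end{proof}

\begin{remark}
The bijection in (iii) does not depend on $W$. Let $W'$ be another
resolution as in Lemma~\ref{res}, and let $U\subset W$ be the largest open
set on which $W\dashrightarrow W'$ is an open embedding. A sector
$u=\ord_{E_i}$ is a divisor on both resolutions, so $U$ meets $E_i$. The
set $U$ is invariant under the lifted Hamiltonian flows, and these act
locally transitively on the fibers of $q$. Hence $U$ meets every fiber of
$q$, and it contains the generic point of every $q^{-1}(Z)$.
\end{remark}

\subsection{Sectors of a quotient.}\label{quot.sub}

Let a finite group $G$ act faithfully on a smooth quasi-projective
symplectic variety $M$, preserving the form. Then $X=M/G$ is symplectic
\cite{Be}, and $M\to X$ is \'etale in codimension one.

Let $g\in G$, and let $N$ be a component of the fixed locus $M^g$. Choose
regular parameters $x_j$ of $\OO_{M,N}$ with
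$$
g^*x_j=e^{2\pi\sqrt{-1}\,a_j}x_j,\qquad 0<a_j<1 .
$$
The sum of the $a_j$ is the {\em age} of $g$ along $N$. The symplectic form
pairs the exponent $a$ with the exponent $1-a$, so that
\begin{equation}\label{age}
\sum_j a_j=\tfrac12\codim N.
\end{equation}
Let $w_{g,N}$ be the monomial valuation with weights $a_j$, and let
$v_{g,N}$ be its restriction to $\C(X)$. For $M=V$ and $N=V^g$, this is the
valuation $v_g$ of the introduction.

\begin{prop}\label{quot}
The map $(g,N)\mapsto v=v_{g,N}$ is a bijection from the $G$-orbits of such
pairs to the sectors of $X$. We have $A(v)=\frac12\codim N$ and $X_v=N/D$,
where $D\subset G$ is the stabilizer of the pair $(g,N)$. Thus
$$
I(M/G)=\Bigl(\coprod_{g\in G}M^g\Bigr)\Big/G .
$$
\end{prop}

\begin{proof}
The pair $(1,M)$ gives the trivial valuation, which we now set aside. Let
$w$ be a positive rational multiple of a non-trivial valuation of $M$. Say
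that $w$ has {\em type $g$} if
$$
w\bigl(g^*\varphi-e^{2\pi\sqrt{-1}\,w(\varphi)}\varphi\bigr)>w(\varphi)
\qquad\text{for all }\varphi\in\C(M)^* .
$$
In that case an eigenfunction of $g$ with eigenvalue $e^{2\pi\sqrt{-1}\,a}$
has value congruent to $a$ modulo $\Z$. The type is unique: the ratio of
two types has finite order and has no eigenvalue other than $1$ on $\C(M)$.
The action of $g$ on the associated graded ring shows that $w_{g,N}$ has
type $g$.

Suppose that $w$ extends a valuation $v$ of $X$. Then its value group is
$\frac1r\Z$, where $r$ is the order of the inertia group. This group is
cyclic, and the generator which acts on the class of a uniformizer by
$e^{2\pi\sqrt{-1}/r}$ is a type for $w$. Also $A_M(w)=A_X(v)$, because
$M\to X$ is \'etale in codimension one
\cite[proof of Proposition 5.20]{KM}.

Now let $w$ have type $g$ and center $C$. Then $g$ fixes $C$ pointwise, so
$C$ lies in a component $N$ of $M^g$. Choose regular parameters of
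$\OO_{M,C}$ consisting of eigenfunctions $x_j$ that define $N$, together
with $\codim_NC$ invariant functions. We have $w(x_j)\geq a_j$, and the
invariant parameters have value at least $1$. By Lemma~\ref{mono} and
\eqref{age},
\begin{equation}\label{quot.ineq}
2A_M(w)\ \geq\ \codim N+2\codim_NC\ \geq\ \codim C .
\end{equation}
Moreover, $2A_M(w)=\codim C$ if and only if $C=N$ and $w$ is monomial with
weights $a_j$. It follows that $w_{g,N}$ is independent of the choice of
the $x_j$, and that every sector has the form $v_{g,N}$.

Conversely, $v_{g,N}$ takes integer values, since $w_{g,N}$ has type $g$.
So $v_{g,N}=mv'$, where $v'$ is a valuation of $X$ and $m\geq1$ is an
integer. Applying \eqref{quot.ineq} to an extension of $v'$, we get
$$
2mA(v')=\codim N\leq 2A(v').
$$
Hence $m=1$, and $v_{g,N}$ is a sector.

The extensions of a valuation to $\C(M)$ form one $G$-orbit, and
$w=w_{g,N}$ determines $g$ and $N$. This gives the bijection, and it shows
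that $D$ is the decomposition group of $w$. Therefore $k_v=k_w^D$. Since
$\C(N)$ is algebraically closed in $k_w$, the algebraic closure of
$\C(c_X(v))$ in $k_v$ is $\C(N)^D$. So $X_v=N/D$.
\end{proof}

\subsection{The main theorem.}

For a variety $T$, let $IC(T)$ be the intersection complex, equal to
$\Q[\dim T]$ on the smooth locus. We regard it as a pure Hodge module of
weight $\dim T$ \cite{Sa}. For a symplectic variety $X$ of dimension $2n$,
put
$$
\MM_X=\bigoplus_{v}\nu_{v*}IC(X_v)(-A(v)),
$$
where $v$ runs over the sectors. This is pure of weight $2n$, and
\begin{equation}\label{coh}
H^{k-2n}(X,\MM_X)=\bigoplus_vIH^{k-2A(v)}(X_v)(-A(v)).
\end{equation}
Let $1_v\in IH^0(X_v)$ be the unit class.

\begin{theorem}\label{main}
Let $\pi:Y\to X$ be a crepant model of a symplectic variety. For every
sector $v$ of $X$, the center $c_Y(v)$ has a canonical lift
$\wt Z_v\subset IY$, and this lift has a canonical class
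$\cl(\wt Z_v)\in IH^*(IY)$. There is a canonical isomorphism of Hodge
modules
$$
\Phi:\MM_X\ \overset{\sim}{\longrightarrow}\ R\pi_*\MM_Y
$$
which on cohomology sends $1_v$ to $\cl(\wt Z_v)$.
\end{theorem}

The proof has three steps.
\begin{itemize}
\item[1.] We construct the cycles $\wt Z_v$ and show that they are exactly
the maximal cycles in $IY$.
\item[2.] We define the class of a maximal cycle.
\item[3.] We express $R\pi_*\MM_Y$ through the maximal cycles.
\end{itemize}
The first step occupies Section~3, and the other two occupy Section~4.

\section{Crepant models}

\subsection{Semismallness along the leaves.}

Fix a crepant model $\pi:Y\to X$. The results of Sections~1 and 2 apply to
$Y$ as well as to $X$.

\begin{lemma}\label{semi}
Let $B\subset Y$ be a closed subvariety whose generic point lies in the
leaf $L\subset Y$. Then $\rk B=\rk\pi(B)$, and
$$
2\dim B\leq\dim L+\dim\pi(B).
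$$
Equality holds if and only if $B$ is coisotropic in $L$ and
$\rk B=\dim\pi(B)$.
\end{lemma}

\begin{proof}
Choose a smooth open subset of $B\cap L$ which maps submersively to a
smooth open subset of $\pi(B)$ lying in one leaf. By (F1), the form on the
first is the pull-back of the form on the second. So the ranks agree. Now
\eqref{rank}, applied to $B$ and to $\pi(B)$, gives
$$
2\dim B-\dim L\ \leq\ \rk B\ =\ \rk\pi(B)\ \leq\ \dim\pi(B).
$$
This proves the inequality and the criterion for equality.
\end{proof}

In particular, a valuation has the same rank on $X$ and on $Y$. Therefore
{\em $X$ and $Y$ have the same coisotropic valuations}.

For a sector $u$ of $Y$, write $\pi_u=\pi\circ\nu_u:Y_u\to X$.

\begin{defn}
A closed subvariety $Z\subset Y_u$ is a {\em maximal cycle} if
$$
2\dim Z=\dim Y_u+\dim\pi_u(Z).
$$
\end{defn}

For the trivial sector this says that $2\codim Z=\codim\pi(Z)$, which is
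the definition in \cite{K1}. The complement of $Y_u^\circ$ in $Y_u$ lies
over leaves of dimension less than $\dim Y_u$. So by Lemma~\ref{semi}, a
subvariety $Z$ is a maximal cycle if and only if it meets $Y_u^\circ$, is
coisotropic there, and satisfies $\rk\nu_u(Z)=\dim\pi_u(Z)$.

\subsection{From sectors to maximal cycles and back.}

\begin{prop}\label{bij}
There is a canonical bijection $v\mapsto\wt Z_v$ from the sectors of $X$ to
the maximal cycles in $IY$. If $\wt Z_v\subset Y_u$, then
\begin{enumerate}
\item $\nu_u(\wt Z_v)=c_Y(v)$ and $\pi_u(\wt Z_v)=c_X(v)$;
\item $A(v)=A(u)+\codim_{Y_u}\wt Z_v$ and $\codim_Yc_Y(v)=A(v)+A(u)$;
\item $\C(X_v)$ is the algebraic closure of $\C(c_X(v))$ in $\C(\wt Z_v)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{class}~(i) for $X$, the sectors of $X$ are the
coisotropic valuations with $\rk v=\dim c_X(v)$. By
Proposition~\ref{class}~(iii) for $Y$, the coisotropic valuations
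correspond to the closed subvarieties $Z\subset Y_u$ which meet $Y_u^\circ$
and are coisotropic there. Under this correspondence $c_Y(v)=\nu_u(Z)$ and
$c_X(v)=\pi_u(Z)$. So the condition $\rk v=\dim c_X(v)$ says exactly that
$Z$ is maximal.

This gives the bijection, part (i), and the first formula in (ii). The
second formula follows from the first, because $\dim Y_u=2n-2A(u)$. Part
(iii) holds because $\C(Z)$ is algebraically closed in $k_v$.
\end{proof}

\section{Intersection cohomology of a crepant model}

We use the following standard facts \cite{BBD,Sa}. A proper direct image of
a pure Hodge module is a direct sum of shifted intersection complexes. A
pure Hodge module with strict support is functorially determined by its
generic variation of Hodge structure. If $F\subset T$ is locally closed,
then $H^j_c(F,IC(T))$ has weights at most $j+\dim T$.

\subsection{Classes of maximal cycles.}

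Fix a sector $u$ of $Y$. Let $L$ be the leaf which is dense in its center,
and put $d=\dim Y_u=\dim L$ and $IC=IC(Y_u)$.

\begin{lemma}\label{stalk}
If $y\in Y_u$ lies over a leaf $L'\neq L$, then $\HH^j(IC)_y=0$ for
$j\geq-\dim L'$.
\end{lemma}

\begin{proof}
Vector fields on $Y$ lift to $Y_u$. Indeed, if $u$ is non-trivial, they
lift to the divisor of $u$ on the resolution of Lemma~\ref{res}, and hence
to its Stein factorization. The local flows of the lifts are local analytic
automorphisms of $Y_u$, so they preserve $IC$. By Lemma~\ref{leaves}~(i),
the Hamiltonian flows move $\nu_u(y)$ to every nearby point of $L'$.

Suppose that $\HH^j(IC)_y\neq0$. Then the support of $\HH^j(IC)$ has
dimension at least $\dim L'$. If $j>-d$, this support has dimension less
than $-j$, so $j<-\dim L'$. If $j=-d$, the same conclusion holds because
$\dim L'<d$.
\end{proof}

\begin{lemma}\label{top}
Let $F\subset Y_u$ be a closed algebraic subset, and put
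$F^\circ=F\cap Y_u^\circ$. Let $\delta$ be an integer such that
$$
2\dim\bigl(F\cap\nu_u^{-1}(L')\bigr)\leq\dim L'+\delta
$$
for every leaf $L'$ for which this intersection is non-empty. Then
$H^j_c(F,IC)=0$ for $j>\delta$, and the natural map
$$
H_c^{d+\delta}(F^\circ,\Q)\longrightarrow H_c^\delta(F,IC)
$$
is an isomorphism. Dually, restriction to $Y_u^\circ$ gives an isomorphism
$$
IH_F^{d-\delta}(Y_u)\ \overset{\sim}{\longrightarrow}\
H^{BM}_{d+\delta}(F^\circ,\Q),
$$
where the left-hand side is intersection cohomology with supports in $F$.
\end{lemma}

\begin{proof}
Put $\partial F=F\setminus F^\circ$. By Lemma~\ref{stalk}, the part of $F$
over a leaf $L'\neq L$ has compactly supported cohomology with coefficients
in $IC$ only in degrees at most
$$
(\dim L'+\delta)+(-\dim L'-1)=\delta-1 .
$$
Hence $H^j_c(\partial F,IC)=0$ for $j\geq\delta$. On $F^\circ$ we have
$IC=\Q[d]$ and $2\dim F^\circ\leq d+\delta$. This gives the vanishing for
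$j>\delta$, and an exact sequence
$$
H_c^{\delta-1}(\partial F,IC)\longrightarrow H_c^{d+\delta}(F^\circ,\Q)
\longrightarrow H_c^\delta(F,IC)\longrightarrow0 .
$$
The middle group is either zero or the top cohomology group of $F^\circ$,
so it is pure of weight $d+\delta$. The group on the left has weights at
most $d+\delta-1$. Therefore the first map is zero. The last claim follows
by Verdier duality.
\end{proof}

Let $Z\subset Y_u$ be a maximal cycle, and let $s=\dim\pi_u(Z)$. By
Lemma~\ref{semi}, the hypothesis of Lemma~\ref{top} holds for $F=Z$ and
$\delta=s$. Here $d+s=2\dim Z$ and $d-s=2\codim Z$. So there is a unique
class
$$
\cl(Z)\in IH_Z^{2\codim Z}(Y_u)
$$
which restricts to the fundamental class of $Z\cap Y_u^\circ$. We use the
same symbol for its image in $IH^*(Y_u)$. Its image in Borel--Moore
homology is the usual fundamental class of $Z$.

Every algebraic cycle has some lift to intersection cohomology
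\cite{BBFGK}. The point here is that a maximal cycle has a preferred one.

\subsection{The direct image.}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $K=R\pi_*\MM_Y$ and $d_u=\dim Y_u$. The complex underlying $K$ is
self-dual.

Let $S\subset X$ be a closed subvariety of dimension $s$, and let $x\in S$
be a general point. Let $L'$ be a leaf of $Y$, and let $T$ be a component
of $\pi_u^{-1}(S)\cap\nu_u^{-1}(L')$. If $T$ meets the fiber over $x$, then
it dominates $S$, and its fiber has dimension $\dim T-s$. By
Lemma~\ref{semi},
$$
2(\dim T-s)\leq\dim L'-s .
$$
So Lemma~\ref{top} applies to $F_u=\pi_u^{-1}(x)$ with $\delta=-s$. By
proper base change, $\HH^j(K)_x=0$ for $j>-s$, and
\begin{equation}\label{fiber}
\HH^{-s}(K)_x=\bigoplus_uH_c^{d_u-s}(F_u^\circ,\Q)(-A(u)).
\end{equation}
The vanishing holds for every $S$, so the support of $\HH^j(K)$ has
dimension at most $-j$. Since $K$ is self-dual, it is perverse. By the
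Decomposition Theorem, it has a unique decomposition by supports,
$$
K=\bigoplus_S IC(S,\LL_S),
$$
where $\LL_S$ is a variation of Hodge structure on a smooth dense open
subset $S^\circ\subset S$. We are free to shrink $S^\circ$.

Let $i:S\to X$ be the embedding. A summand with support $S'\not\subset S$
contributes to $i^*K$ only in negative perverse degrees, and to $i^!K$ only
in positive perverse degrees. A summand with support $S'\subsetneq S$
vanishes on $S^\circ$. Therefore
$$
\LL_S=\HH^{-s}(i^*K)|_{S^\circ}=\HH^{-s}(i^!K)|_{S^\circ}.
$$
We have $\frac12(d_u-s)+A(u)=n-\frac s2$. So the first description and
\eqref{fiber} show that $\LL_S$ is of Hodge type $(n-\frac s2,n-\frac s2)$.

By self-duality of $K$, the second description identifies the local system
$\LL_S$ with the dual of $\HH^{-s}(i^*K)|_{S^\circ}$. By \eqref{fiber},
this dual is the permutation local system on the components of dimension
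$\frac12(d_u-s)$ of the fibers $F_u^\circ$. These are the components of the
general fibers of the maximal cycles with image $S$. By
Proposition~\ref{bij}, these cycles are the $\wt Z_v$ with $c_X(v)=S$. By
part (iii) of that proposition, the components of the fiber of $\wt Z_v$
over $x$ are numbered by the points of $X_v$ over $x$, compatibly with
monodromy. Each such $v$ has $A(v)=n-\frac s2$. We obtain a canonical
isomorphism of variations of Hodge structure
\begin{equation}\label{loc}
\bigoplus_{c_X(v)=S}(\nu_{v*}\Q)(-A(v))|_{S^\circ}\ \cong\ \LL_S .
\end{equation}
Since $\nu_v$ is finite, the intermediate extension of
$\nu_{v*}\Q[s]|_{S^\circ}$ is $\nu_{v*}IC(X_v)$. Extending \eqref{loc} and
summing over $S$, we get the isomorphism $\Phi$.

It remains to compute $\Phi(1_v)$. Let $S=c_X(v)$. Both $\Phi(1_v)$ and
$\cl(\wt Z_v)$ are classes with supports over $S$, that is, elements of
$H^{-s}(S,i^!K)$. For every summand of $K$ with support other than $S$, the
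contribution to $i^!K$ has cohomology sheaves only in degrees greater than
$-s$. Hence
$$
H^{-s}(S,i^!K)=H^{-s}\bigl(S,IC(S,\LL_S)\bigr)=\Gamma(S^\circ,\LL_S).
$$
Under the identification used in \eqref{loc}, the section attached to a
class is found by restricting the class to the $Y_u^\circ$. There it
becomes a Borel--Moore class of top degree on the preimage of $S^\circ$.
The class $\cl(\wt Z_v)$ restricts to the fundamental class of $\wt Z_v$.
So its value at $x$ is the sum of the components of the fiber of $\wt Z_v$.
Under \eqref{loc}, this is the constant function $1$ on $X_v$.
\end{proof}

Theorem~\ref{B} follows by taking cohomology and using \eqref{coh}.

\begin{proof}[Proof of Theorem~\ref{A}]
By Proposition~\ref{quot}, the sectors of $X=V/G$ are the valuations $v_g$,
one for each conjugacy class, and $A(v_g)=\age(g)$. Put
$\wt Z_g=\wt Z_{v_g}$, and let $Y_u$ be the component of $IY$ containing
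it. Since $\wt Z_g$ meets $Y_u^\circ$, the center of $u$ is $\ol{L_g}$.
Hence $A(u)=\frac12\codim L_g$, and (i) is Proposition~\ref{bij}~(ii).

The variety $X_{v_g}$ is the quotient of the vector space $V^g$ by the
centralizer of $g$. So its intersection cohomology is spanned by $1_{v_g}$.
Thus the classes $1_{v_g}$ form a basis of $H^*(X,\MM_X)$, and
Theorem~\ref{main} gives (iii).

Each class $\cl(\wt Z_g)$ lies in a single summand $IH^*(Y_u)$. So for
every $u$, the classes of the cycles $\wt Z_g\subset Y_u$ form a basis of
$IH^*(Y_u)$. For the trivial sector $u$, this is (ii).
\end{proof}

\section{Consequences and limits}

\subsection{Betti numbers.}

\begin{corr}
Let $Y$ be a crepant model of $V/G$, where $G\subset Sp(V)$. Then $IH^*(Y)$
vanishes in odd degrees. The dimension of $IH^{2k}(Y)$ is at most the
number of conjugacy classes of age $k$, with equality when
$2k<\codim\Sing Y$.
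\end{corr}

\begin{proof}
Use Theorem~\ref{A}~(ii). If $\wt Z_g\subset Y_u$ with $u$ non-trivial,
then $2\age(g)\geq2A(u)\geq\codim\Sing Y$.
\end{proof}

\begin{corr}
Let $M/G$ be as in Subsection~\ref{quot.sub}, and let $Y$ be any crepant
model of it. Then $\bigoplus_uIH^{k-2A(u)}(Y_u)(-A(u))$ is canonically
isomorphic to the orbifold cohomology group $H^k_{\rm orb}([M/G])$. In
particular, $IH^k(Y)$ is a direct summand of this mixed Hodge structure.
\end{corr}

\begin{proof}
By Proposition~\ref{quot}, the right-hand side of \eqref{coh} for $M/G$ is
orbifold cohomology. Apply Theorem~\ref{B}.
\end{proof}

\begin{corr}
For projective symplectic varieties, the Hodge structures \eqref{coh} are
birational invariants.
\end{corr}

\begin{proof}
By Theorem~\ref{B} we may pass to $\Q$-factorial terminalizations
\cite[Corollary 1.4.3]{BCHM}. By \cite{Kaw}, these are connected by a chain
of flops $Y\to\ol Y\leftarrow Y^+$. The three varieties in a flop are
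isomorphic in codimension one and have a common resolution. So they are all
symplectic if $Y$ is, and $Y$ and $Y^+$ are crepant models of $\ol Y$.
Apply Theorem~\ref{B} to both.
\end{proof}

\subsection{An example: dihedral groups.}

Let $G\subset Sp_4(\C)$ be the dihedral group of order $2m$, $m\geq4$,
acting on the sum of its reflection representation and the dual one. Let
$Y$ be the blow-up of the singular locus of $\C^4/G$. This crepant model is
studied in \cite{BBFJLS}. It has one singular point. The local fundamental
group there is trivial, so it is not a quotient singularity. In suitable
linear coordinates $x,y,x',y'$, the singular point is the origin of an
affine chart whose coordinate ring is generated by
$$
xy,\quad x'y',\quad xx'+yy',\quad
b_j=\frac{x^{m-j}y'^{\,j}-y^{m-j}x'^{\,j}}{xx'-yy'}\quad(0\leq j\leq m).
$$
The classes of age $2$ are those of the rotations $g_k$, $1\leq k\leq m/2$.
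The valuation $v_{g_k}$ gives weight $k/m$ to $x,y'$ and weight $1-k/m$ to
$y,x'$. It takes the value $1$ on the first three generators and the value
$k-1$ on every $b_j$. So $Z_{g_k}$ is the singular point exactly when
$k\geq2$.

We conclude that $IH^4(Y)$ has dimension one and is spanned by the surface
$Z_{g_1}$. The singular point has minimal log discrepancy $2$, attained by
exactly $\lfloor m/2\rfloor-1$ divisors. The inertia variety consists of
$Y$ and $\lfloor m/2\rfloor-1$ points.

\subsection{Groups which are not symplectic.}

Kaledin left open whether Conjecture~\ref{conj} is the right statement for
all $G\subset SL(V)$. Reid \cite{R} expected that corrections would be
needed. The second part of the next proposition shows that they are needed
even when all the codimensions are as predicted.

\begin{prop}
\begin{enumerate}
\item Conjecture~\ref{conj} holds if $\age(g)=\age(g^{-1})$ for all
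$g\in G$. In particular, it holds for every self-dual representation.
\item There is a subgroup $G\subset SL_3(\C)$ of order $8$ and a smooth
crepant resolution of $\C^3/G$ such that $\codim Z_g=\age(g)$ for all $g$,
but one of the $Z_g$ is homologous to zero.
\end{enumerate}
\end{prop}

\begin{proof}
The hypothesis in (i) is equivalent to \eqref{age}. The proof of
Proposition~\ref{quot} uses only this equation and the fact that $V\to V/G$
is \'etale in codimension one. So that proposition and \eqref{quot.ineq}
remain valid.

Apply \eqref{quot.ineq} to $\ord_Z$, for a subvariety $Z\subset Y$. We get
$2\codim Z\geq\codim\pi(Z)$, with equality exactly when $\ord_Z$ is a
sector. Conversely, let $v$ be a sector with center $Z$ on $Y$. Then
$$
\codim\pi(Z)=2A(v)\geq2\codim Z\geq\codim\pi(Z),
$$
so $v=\ord_Z$ by Lemma~\ref{mono}. Thus the inequality of Lemma~\ref{semi}
and Proposition~\ref{bij} hold, with $Y$ as the only leaf. The argument of
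Section~4 now applies unchanged.

For (ii), let $G=\{\diag(a,b,c)\mid a^4=c^2=abc=1\}$. The lattice points in
the junior triangle are
$$
p_i=\bigl(\tfrac i4,1-\tfrac i4,0\bigr),\ 0\leq i\leq4,\qquad
q_j=\bigl(\tfrac j4,\tfrac12-\tfrac j4,\tfrac12\bigr),\ 0\leq j\leq2,
\qquad r=(0,0,1).
$$
The eight triangles $q_0p_ip_{i+1}$, $p_4q_jq_{j+1}$ and $rq_jq_{j+1}$ form
a unimodular triangulation. It defines a toric crepant resolution
$\pi:Y\to\C^3/G$.

Elements of age $1$ give divisors. The only element $g$ of age $2$ has
weights $(\frac34,\frac34,\frac12)=p_3+q_0$. So $Z_g$ is the curve in which
the toric divisors $D_{p_3}$ and $D_{q_0}$ meet. The fiber $\pi^{-1}(0)$
consists of the surface $D_{q_1}$ and some curves, and $Y$ retracts onto
it. Hence
$$
H_2^{BM}(Y)\cong H^4(Y)\cong H^4(D_{q_1})=\Q .
$$
No edge joins $p_3$ to $q_1$, so $Z_g$ is disjoint from $D_{q_1}$.
Therefore its class is zero.
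\end{proof}

\subsection{An open question.}

We do not know whether every singular symplectic variety has a non-trivial
sector. For an isolated singularity of dimension $2n$,
Proposition~\ref{class} shows that the minimal log discrepancy is at least
$n$, and the question is whether it is always equal to $n$. This is true
for quotient singularities and in the example above. A positive answer
would give a converse to Kaledin's theorem: a crepant model of a symplectic
quotient $V/G$ would be smooth if and only if $\codim Z_g=\age(g)$ for
every $g$. None of the results of this paper depends on the answer.

\end{document}
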